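\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,geometry,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1]{\par\medskip\noindent\textbf{Proof of #1}.\par}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1}. \textit{#2}.}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}

\title{Finite-time blowup for the energy critical\\ biharmonic map heat flow into the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the extrinsic and the intrinsic heat flow of biharmonic maps from four-dimensional domains into $\Sp^4$. On the unit ball, with vanishing normal derivative on the boundary, we prove that every smooth $O(4)$-equivariant solution whose boundary angle exceeds $\pi$ blows up in finite time, and that $\pi$ cannot be lowered. This is the fourth order counterpart of the theorem of Chang, Ding and Ye. We also obtain finite-time blowup on $\RR^4$ and on the round $\Sp^4$. For the extrinsic flow on the ball, every equivariant finite-time singularity consists of exactly one ground state. The proofs rest on a factorization of Bogomol'nyi type and on a flux computation.
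\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}
Let $\Omega$ be the closed unit ball $B\subset\RR^4$, the space $\RR^4$, or the round sphere $\Sp^4$. We fix a coefficient $\nu\ge0$ and assign to a map $u:\Omega\to\Sp^4\subset\RR^5$ the energy
\begin{equation}\label{eq:E}
E(u)=\int_\Omega|\tau(u)|^2+\nu|\nabla u|^4,\qquad \tau(u)=\Delta u+|\nabla u|^2u .
\end{equation}
For $\nu=1$ this is $\int|\Delta u|^2$, whose critical points are the \emph{extrinsic} biharmonic maps. For $\nu=0$ the critical points are the \emph{intrinsic} biharmonic maps. The gradient flow is
\begin{equation}\label{eq:flow}
u_t=-P_u\Big(\Delta^2u+2(1-\nu)\,{\rm div}\big(|\nabla u|^2\nabla u\big)\Big),\qquad u|_{t=0}=u_0,
\end{equation}
where $P_u$ is the orthogonal projection onto $T_u\Sp^4$. On $B$ we prescribe $u=u_0$ and $\partial_ru=\partial_ru_0$ on the boundary. On $\RR^4$ we take $u_0$ constant outside a compact set. In all cases
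\begin{equation}\label{eq:diss}
\frac{d}{dt}E(u)=-2\int_\Omega|u_t|^2 .
\end{equation}
On $\RR^4$ the scaling $u(t/\la^4,x/\la)$ preserves both the equation and the energy, so the problem is energy critical.

Since $|u|=1$, \eqref{eq:flow} is a semilinear parabolic system with principal part $\Delta^2$. We use its standard local theory, see \cite{Lamm1,Gastel,Cooper}. A smooth datum generates a unique maximal solution on $[0,T)$, which is smooth for $t>0$. The difference $u-u_0$ is continuous in time with values in $H^2\cap C^1$, and in every $H^m$ if $\Omega=\RR^4$. If $T<\infty$, then
\begin{equation}\label{eq:crit}
\limsup_{t\to T}\|\nabla u(t)\|_{L^\infty}=\infty .
\end{equation}
Indeed, when $\nabla u$ is bounded, the Gagliardo--Nirenberg inequality bounds the $L^m$ norm of the nonlinearity linearly by $\|\nabla u\|_{W^{2,m}}$.

By uniqueness, the flow preserves the class of $O(4)$-equivariant maps
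\begin{equation}\label{eq:equiv}
u(t,x)=\Big(\frac xr\sin\psi(t,r),\ \cos\psi(t,r)\Big),\qquad r=|x|,\qquad\psi(t,0)=0 .
\end{equation}
On $\Sp^4$, $x$ is the stereographic coordinate. On $B$, the numbers
\[
a=\psi(t,1),\qquad b=\partial_r\psi(t,1)
\]
do not depend on time. For every $\nu$, the \emph{ground state} $Q$, with angle
\[
\phi(r)=2\arctan r,
\]
is a stationary solution on $\RR^4$. For $\nu=1$ its energy is $64\pi^2$.

\subsection{Related geometric flows}
The second order model is the harmonic map heat flow from a surface. Struwe \cite{Struwe} constructed global weak solutions with finitely many singular times. Chang, Ding and Ye \cite{CDY} showed that singular times do occur: corotational solutions from the disk to $\Sp^2$ with boundary angle larger than $\pi$ blow up in finite time. Van der Hout \cite{vdH} showed that such a singularity carries only one bubble. Both proofs use the comparison principle. Bubble decompositions and rigidity results have since been obtained by energy methods, see Jendrej and Lawrie \cite{JL}, Kim and Merle \cite{KM}, and T.~Kim \cite{TKim}.

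Blowup near the harmonic map with angle $\phi$ was constructed, also without any comparison principle, by Merle, Rapha\"el and Rodnianski \cite{MRR} for Schr\"odinger maps, by Rapha\"el and Schweyer \cite{RS} for the heat flow, and by Xu and Zhao \cite{XZ} for the Landau--Lifshitz flow with arbitrary coefficients and positive damping.

\medskip
For the extrinsic biharmonic flow in dimension four, Lamm \cite{Lamm1} proved global existence for small energy. Gastel \cite{Gastel} and Wang \cite{Wang} constructed global weak solutions with finitely many singular times. The intrinsic flow was studied by Lamm \cite{Lamm2} for targets of nonpositive curvature, and by Moser \cite{Moser}, who analyzed its possible singularities.

Two results on the existence of singularities are closest to ours. Liu and Yin \cite{LY} proved finite-time blowup of the extrinsic flow for targets of the form $N\#\mathbb T^m$ with $\pi_4(N)\ne0$. Their argument is topological and does not apply to spheres. Cooper \cite{Cooper} considered the extrinsic flow from $B$ to $\Sp^4$ in the class \eqref{eq:equiv}. He proved that for $b=0$ and $|a|$ sufficiently large the solution blows up \emph{in finite or infinite time}. To our knowledge it has remained open whether the extrinsic flow into a sphere can blow up in finite time in dimension four, and no finite-time singularity was known for the intrinsic flow in this dimension.

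\subsection{Statement of the result}
In all statements $u_0$ is a smooth map of the form \eqref{eq:equiv}, with angle $\psi_0$.

\begin{theorem}[Blowup on the ball]\label{th:ball}
Let $\Omega=B$ and $\nu\ge0$.

{\rm(i)} If $a>\pi$ and $b\le|\sin a|$, then $T$ is finite, and is bounded in terms of $\nu$, $a$ and $E(u_0)$. In particular, every equivariant solution with $b=0$ and $|a|>\pi$ blows up in finite time.

{\rm(ii)} For every $\ep>0$ there is a smooth equivariant stationary solution with $b=0$ and $\pi-\ep<a<\pi$.
\end{theorem}

\begin{theorem}[Blowup without boundary]\label{th:noboundary}
Let $\nu\ge0$, and let $\psi_0(r)=k\pi$ for all large $r$, where $k\in\ZZ$ and $|k|\ge2$.

{\rm(i)} On $\RR^4$, the solution with initial angle $\psi_0$ blows up in finite time.

{\rm(ii)} On $\Sp^4$, for all small $R>0$, the solution with initial angle $\psi_0(r/R)$ blows up at a time $T\le C(\nu,\psi_0)R^4$.
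\end{theorem}

\begin{theorem}[Description of the singularity]\label{th:one}
Let $\Omega=B$ and $\nu=1$, and let $u$ be any equivariant solution with $T<\infty$. Then there are $\iota\in\{\pm1\}$, a function $g^*$, and scales $\la(t)=o\big((T-t)^{1/4}\big)$ such that
\[
\psi(t,r)-\iota\,\phi\Big(\frac r{\la(t)}\Big)\to g^*(r)\qquad\mbox{as }t\to T
\]
in the norm $\big(\sum_{i=0}^2\int_0^1|(r\partial_r)^ig|^2\,\frac{dr}r\big)^{1/2}$. If $u^*$ is the map with angle $\iota\pi+g^*$, then $E(u(t))\to E(u^*)+64\pi^2$.
\end{theorem}

\paragraph{Comments on the result}
1. \textit{On the threshold.} Theorem \ref{th:ball} decides Cooper's alternative in favor of finite time and replaces his large constant by the optimal one. No smallness or monotonicity is required of $u_0$, so the blowup is stable within the equivariant class. In Theorem \ref{th:noboundary} with $k=2$ the data are homotopic to a constant.

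\medskip\noindent
2. \textit{On the method.} We carry two devices used in \cite{XZ}, and before in \cite{MRR,RS}, over to fourth order. The first is the Bogomol'nyi factorization about $\phi$. The second is the flux computation, in which the equation is paired with the generator of scaling and the slow tail $r\phi'\sim2/r$ leaves a term that drives the collapse. Here both are applied to the solution itself, so no approximate solution has to be built. As in \cite{XZ}, the flux does not see the coefficient in the equation, and this is why one proof covers all $\nu$. The stationary equation in the variable $\log r$ and its first integral were used by Cooper \cite{Cooper}. Lower bounds for the dissipation near configurations with several scales appear for harmonic maps in \cite{Topping,KM}.

\medskip\noindent
3. \textit{On what is left open.} We do not determine the exact blowup rate, and we do not treat the endpoint $|a|=\pi$ or perturbations that break the symmetry.

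\paragraph{Notation}
We put $s=\log r$, regard $\psi$ as a function of $s$, and write $'=\partial_s$. The variable $s$ ranges over $(-\infty,0]$ if $\Omega=B$ and over $\RR$ otherwise. Norms of functions of $s$ are taken with respect to $ds$. We abbreviate
\[
p=\psi',\quad S=\sin\psi,\quad Z=\cos\psi,\quad X=(\psi,\psi',\psi'',\psi'''),\quad O_j=(j\pi,0,0,0).
\]
We set $\Phi(s)=\phi(e^s)$, so that $\Phi'=\sin\Phi$. Constants may depend on $\nu$.

\subsection{Strategy of the proof}
By \eqref{eq:diss}, it suffices for Theorem \ref{th:ball}(i) to bound $\|u_t\|_{L^2}$ from below. We argue by contradiction, along a sequence of almost stationary maps.

\step{1}{Factorization} The first integral of the stationary equation takes a simple form in terms of the Bogomol'nyi defect $h=p^2-S^2$, and this form yields a maximum principle for $h$. As a result, limits of the sequence cannot cross the value $\pi$, and cannot approach it faster than $e^{-|s|}$.

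\step{2}{Flux computation} The maps do cross $\pi$, so they cross it inside a neck whose length $2m$ tends to infinity. The two tails $e^{\pm s}$ meet in the middle of the neck and produce there a flux of exact order $e^{-2m}$.

\step{3}{Energy method} Pairing the equation with $r\partial_r\psi$ bounds the same flux by $\|u_t\|_{L^2}\,e^{-2m}$. Hence $\|u_t\|_{L^2}$ cannot be small.

\paragraph{Structure of the paper}
Section \ref{S:2} contains the reduction, the factorization and the stationary theory. Section \ref{S:3} contains the flux computation. In Section \ref{S:4} we prove Theorems \ref{th:ball}(i) and \ref{th:noboundary}, and in Section \ref{S:5} Theorem \ref{th:one}. Theorem \ref{th:ball}(ii) is proved in Appendix \ref{S:A}.

\section{Equivariant flow in cylindrical variables}\label{S:2}

\subsection{The reduced equation}
The angle of a smooth equivariant map is a smooth odd function of $r$, so $X=O(e^s)$ as $s\to-\infty$. On $B$ or $\RR^4$ we have
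\[
|\nabla u|^2=e^{-2s}(p^2+3S^2),\qquad|\tau(u)|=e^{-2s}|p'+2p-3SZ|,
\]
and therefore
\[
E(u)=2\pi^2\int(p'+2p-3SZ)^2+\nu(p^2+3S^2)^2\,ds .
\]
We expand
\begin{align}
(p'+2p-3SZ)^2&=(p'-3SZ)^2+4p^2+(2p^2-6S^2)',\label{eq:id1}\\
(p'-3SZ)^2&=(p')^2+9S^2Z^2+6(1-2S^2)p^2-(6SZp)'.\label{eq:id2}
\end{align}
Thus $E(u)=2\pi^2\int L\,ds$, up to a constant that depends only on $(a,b)$ when $\Omega=B$, where
\begin{equation}\label{eq:L}
L=(p')^2+(10-12S^2)p^2+9S^2Z^2+\nu(p^2+3S^2)^2 .
\end{equation}
One half of the first variation of $\int L$ is
\begin{equation}\label{eq:N}
\begin{aligned}
\N(\psi)=\;&\psi''''-(10-12S^2)p'+12SZp^2+9SZ(1-2S^2)\\
&-6\nu\big[(p^2+S^2)p'+SZ(p^2-3S^2)\big].
\end{aligned}
\end{equation}
The right side of \eqref{eq:flow} is equivariant and tangent to the sphere, hence parallel to $\partial u/\partial\psi$. So on $B$ and $\RR^4$ the flow reads
\begin{equation}\label{eq:red}
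e^{4s}\psi_t=-\N(\psi).
\end{equation}
The equation $\N=0$ is invariant under $\psi\mapsto-\psi$, $\psi\mapsto\psi+\pi$ and translations in $s$. If $\|p\|_{H^1}\le K$, then $p$ is bounded and
\begin{equation}\label{eq:lower}
|\N(\psi)-\psi''''|\le C(K)\big(|S|+|p|+|p'|\big).
\end{equation}

\begin{lemma}[A priori bounds]\label{le:apriori}
Let $u$ be an equivariant solution with $E(u_0)\le E_0$, and put $v(t)^2=\frac1{2\pi^2}\int_\Omega|u_t|^2$. There is $K=K(E_0)$ such that
\[
\int_0^Tv^2\,dt\le\frac{E_0}{4\pi^2},\qquad\|p(t)\|_{H^1}\le K\quad\mbox{for }0<t<T .
\]
Moreover $\|e^{-2s}\N(\psi)\|_{L^2}=v$ on $B$ and $\RR^4$, and $\|e^{-2s}\N(\psi)\|_{L^2}\le4v+K$ on $\Sp^4$.
\end{lemma}

\begin{proof}{Lemma \ref{le:apriori}}
The first bound follows from \eqref{eq:diss} and $E\ge0$. On $B$, integrating \eqref{eq:id1} and \eqref{eq:id2} gives
\[
\int\big[(p'-3SZ)^2+4p^2\big]+2b^2\le\frac{E_0}{2\pi^2}+6,\qquad
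\int(p')^2\le\int\big[(p'-3SZ)^2+6p^2\big]+3|b| .
\]
On $\RR^4$ the same holds without boundary terms. In both cases the formula for $v$ is \eqref{eq:red}.

On $\Sp^4$ the metric is $\varrho^2$ times that of the cylinder $\RR\times\Sp^3$, where $\varrho=1/\cosh s\le2e^s$. Then $|\tau(u)|=\varrho^{-2}|w|$ with $w=p'-2p\tanh s-3SZ$. An integration by parts gives
\[
\int w^2=\int(p'-3SZ)^2+4p^2-2\varrho^2(p^2+3S^2)\ \ge\ \int\big[(p'-3SZ)^2+2p^2\big]-12 .
\]
With \eqref{eq:id2}, this bounds $\|p\|_{H^1}$ and shows that
\begin{equation}\label{eq:Esphere}
E(u)=2\pi^2\int L-2\varrho^2(p^2+3S^2)\,ds .
\end{equation}
The flow therefore reads $\varrho^4\psi_t=-\N(\psi)-2\varrho^2w$. Hence
\[
\|e^{-2s}\N\|_{L^2}\le4\|\varrho^{-2}\N\|_{L^2}\le4v+8\|w\|_{L^2},
\]
and $\|w\|_{L^2}^2\le E_0/(2\pi^2)$.
\end{proof}

\subsection{The ground state and the factorization}
We measure the distance to the first order equations $p=\pm S$ by
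\[
q=p-S,\qquad h=p^2-S^2,\qquad y=p'-SZ,\qquad\mbox{so that}\quad h'=2py .
\]
All three vanish on $\Phi$. The linearization of $q$ at $\Phi$ is $\partial_s-\cos\Phi$, which up to the factor $-r$ is the operator $A$ in the factorization $H=A^*A$ of \cite{XZ}. We define the \emph{flux}
\begin{equation}\label{eq:H}
\Ha=(p')^2-2pp''+(10-12S^2)p^2-9S^2Z^2+3\nu(p^2-S^2)(p^2+3S^2).
\end{equation}

\begin{lemma}[Factorization]\label{le:factor}
For every $\psi\in C^4$,
\begin{gather}
\Ha'=-2p\,\N(\psi),\label{eq:Hder}\\
\Ha=y^2+2SZy-2py'+Vh,\qquad V=8Z^2+3\nu(p^2+3S^2)\ge0 .\label{eq:Hfac}
\end{gather}
If $\nu=1$, then also
\begin{gather}
\N(\psi)=y''-(9+6p^2-4S^2)y-4SZh,\label{eq:Nfac}\\
L=(q')^2+(p^2+3Sp+9)q^2+\big(Zp^2-15Z-Z^3\big)'.\label{eq:Bog}
\end{gather}
\end{lemma}

\begin{proof}{Lemma \ref{le:factor}}
Differentiating \eqref{eq:H} gives \eqref{eq:Hder}. Substituting $p'=y+SZ$ and $p''=y'+(1-2S^2)p$ into \eqref{eq:H} gives \eqref{eq:Hfac}. For $\nu=1$ we have
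\begin{align}
\N(\psi)&=p'''-(10-6S^2+6p^2)p'+6SZp^2+9SZ,\notag\\
L&=(p')^2+(10-6S^2)p^2+p^4+9S^2\ \ge\ (p')^2+4p^2+9S^2.\label{eq:L1}
\end{align}
Then \eqref{eq:Nfac} follows from $p'''=y''+(1-2S^2)p'-4SZp^2$. For \eqref{eq:Bog}, use $(p')^2=(q')^2+(Zp^2)'+Sp^3-Z^2p^2$ and
\[
p^4+Sp^3+(9-5S^2)p^2+9S^2=(p-S)^2(p^2+3Sp+9)+(18S-3S^3)p .
\]
The last term equals $(-15Z-Z^3)'$.
\end{proof}

By \eqref{eq:Hfac} and \eqref{eq:Hder}, $\N(\Phi)=0$ for every $\nu$. For $\nu=1$, \eqref{eq:Bog} gives $\int_\RR L(\Phi)=32$. Note that $p^2+3Sp+9\ge27/4$.

\subsection{Stationary profiles}
A \emph{profile} is a solution of $\N(\psi)=0$ on $I=\RR$ or on $I=(-\infty,s_*]$ such that $\Ha=0$ and $p\in L^2(I)$.

\begin{lemma}[Maximum principle for the defect]\label{le:max}
Let $\psi$ be a profile. If $I=\RR$, then $|p|\le|S|$ on $I$. If $I=(-\infty,s_*]$ and $p\le|S|$ at $s_*$, then $p\le|S|$ on $I$.
\end{lemma}

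\begin{proof}{Lemma \ref{le:max}}
Suppose that $p>|S|$ at $s_0$, and let $J$ be the component of $\{h>0\}$ containing $s_0$. On $J$ we have $p>0$, and \eqref{eq:Hfac} gives $y'\ge(SZ/p)\,y$. So $y\exp(-\int SZ/p)$ is nondecreasing on $J$.

If $y(s_0)\le0$, then $h'=2py\le0$ on $J$ to the left of $s_0$. Hence $J\supset(-\infty,s_0]$ and $p^2\ge h(s_0)$ on this half-line, which contradicts $p\in L^2$. So $y(s_0)>0$. Then $h$ increases on $J$ to the right of $s_0$, so that $J\supset I\cap[s_0,\infty)$ and $p^2\ge h(s_0)$ there. This forces $I=(-\infty,s_*]$ and $p>|S|$ at $s_*$. For $I=\RR$ we apply this to $\psi$ and to $-\psi$.
\end{proof}

The next lemma is needed only for Theorem \ref{th:one}. Entire equivariant biharmonic maps were classified in \cite{Cooper}; the factorization gives a short proof of what we need.

\begin{lemma}[Entire profiles]\label{le:class}
Let $\nu=1$, and let $\psi$ be a profile on $\RR$ with $p',S\in L^2$. Then $\psi=j\pi$ or $\psi=j\pi\pm\Phi(\cdot-s_0)$, for some $j\in\ZZ$ and $s_0\in\RR$.
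\end{lemma}

\begin{proof}{Lemma \ref{le:class}}
By \eqref{eq:lower}, $p\in H^3$. Also $S\in H^1$, so $h$ and $y$ tend to $0$ at $\pm\infty$. By Lemma \ref{le:max}, $h\le0$. Suppose that $h$ has a negative minimum, attained at $s_1$. If $p(s_1)\ne0$, then $y(s_1)=0$ and $h''=2py'=Vh<0$ at $s_1$, which is impossible. So $p(s_1)=0$ and $\max|h|=S_1^2$, where $S_1=|S(s_1)|\in(0,1]$. Now $\Ha=0$ gives $|p'(s_1)|=3S_1$, and therefore $|y(s_1)|\ge2S_1$.

On the other hand, at a maximum point of $|y|$, \eqref{eq:Nfac} gives $5|y|\le4|SZh|\le2S_1^2$. This is a contradiction. Hence $p^2=S^2$, and the claim follows by integration.
\end{proof}

\section{The flux computation}\label{S:3}

\subsection{Almost stationary sequences}
We call a sequence $\psi_n\in C^4((-\infty,\ell_n])$ \emph{admissible} if either $\ell_n=0$ for all $n$ or $\ell_n\to\infty$, and if, for some $K$,
\[
\lim_{s\to-\infty}X_n(s)=0,\qquad\|p_n\|_{H^1}\le K,\qquad\ep_n:=\|e^{-2s}\N(\psi_n)\|_{L^2}\to0 .
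\]
Integrating \eqref{eq:Hder} from $-\infty$, that is, pairing the equation with $r\partial_r\psi_n$, we obtain
\begin{equation}\label{eq:poh}
|\Ha_n(s)|\le2K\ep_n\,e^{2s}.
\end{equation}

\begin{lemma}[Limits]\label{le:limit}
Let $\psi_n$ be admissible, and let $\sigma_n\le0$ be such that $\psi_n(\sigma_n)$ is bounded. Along a subsequence, $\psi_n(\sigma_n+\cdot)$ converges in $C^3_{\rm loc}$ to a profile, which we call the limit at $\sigma_n$. Its domain is $\RR$, unless $\ell_n=0$ and $\sigma_n\to\sigma>-\infty$. In that case the domain is $(-\infty,-\sigma]$, and $X(-\sigma)=\lim X_n(0)$.
\end{lemma}

\begin{proof}{Lemma \ref{le:limit}}
On intervals of bounded length at bounded distance from $\sigma_n$, the functions $\psi_n$ are bounded in $H^2$, and $\N(\psi_n)\to0$ in $L^2$. By \eqref{eq:lower} they are bounded in $H^4$, hence compact in $C^3$, up to the endpoint if there is one. The limit solves $\N=0$. It has $\Ha=0$ by \eqref{eq:poh}, and $p\in L^2$ by Fatou's lemma.
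\end{proof}

\subsection{The flux through a neck}
Near $O_j$ put $x=\psi-j\pi$ and $Y=X-O_j$. For $|Y|\le1$,
\begin{align*}
\N(\psi)&=x''''-10x''+9x-G(Y),\qquad|G(Y)|\les|Y|^3,\\
\Ha&=(x'')^2-2x'x'''+10(x')^2-9x^2+O(|Y|^4),
\end{align*}
where $G$ is smooth. The coefficient $\nu$ enters only the remainders. The characteristic roots are $\pm1$ and $\pm3$, and we decompose
\[
Y=\sum_{k=\pm1,\pm3}\xi_k\,(1,k,k^2,k^3).
\]
With $f=\N(\psi)$ and numerical constants $\gamma_k$, we find
\begin{gather}
\xi_k'=k\xi_k+\gamma_k\big(f+G(Y)\big),\label{eq:modes}\\
\Ha=-32\,\xi_1\xi_{-1}+288\,\xi_3\xi_{-3}+O(|Y|^4).\label{eq:Hmodes}
\end{gather}

\begin{lemma}[Decay in a neck]\label{le:decay}
There is $\delta_0\in(0,1)$ with the following property. Let $-\infty\le\alpha<\beta$ and $0<\delta\le\delta_0$. If $|Y|\le\delta$ on $(\alpha,\beta)$ and $\|e^{-2(s-\beta)}f\|_{L^2(\alpha,\beta)}\le\delta$, then
\[
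|Y(s)|\les\delta\big(e^{s-\beta}+e^{\alpha-s}\big)\qquad\mbox{on }(\alpha,\beta).
\]
\end{lemma}

\begin{proof}{Lemma \ref{le:decay}}
We may assume $\beta=0$ and $\alpha>-\infty$, since the constant will not depend on $\alpha$. Integrate \eqref{eq:modes} from $0$ for $k>0$ and from $\alpha$ for $k<0$. By Cauchy--Schwarz, $\int_\alpha^0e^{-|s-\theta|}|f(\theta)|\,d\theta\les\delta e^s$. Thus
\begin{equation}\label{eq:duh}
|Y(s)|\les\delta(e^s+e^{\alpha-s})+\int_\alpha^0e^{-|s-\theta|}|Y(\theta)|^3\,d\theta .
\end{equation}
The weight $W(s)=e^{s/2}+e^{(\alpha-s)/2}$ satisfies $\int e^{-|s-\theta|}W(\theta)\,d\theta\le4W(s)$. Using $|Y|^3\le\delta^2|Y|$, we get $\sup|Y|/W\les\delta+\delta^2\sup|Y|/W$. So $|Y|\les\delta W$ if $\delta_0$ is small. Inserting this into \eqref{eq:duh} gives the claim.
\end{proof}

\begin{proposition}[Flux computation]\label{pro:flux}
Let $\psi_n$ be admissible and $0<\delta\le\delta_0$. Let $-\infty<\alpha_n<\beta_n\le0$ satisfy $\beta_n-\alpha_n\to\infty$, and suppose that $|X_n-O_j|\le\delta$ on $[\alpha_n,\beta_n]$. Let $\psi_-$ and $\psi_+$ be the limits at $\alpha_n$ and at $\beta_n$, along a common subsequence. Then the limits
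\[
c_-=\lim_{s\to+\infty}e^{s}\big(\psi_-(s)-j\pi\big),\qquad c_+=\lim_{s\to-\infty}e^{-s}\big(\psi_+(s)-j\pi\big)
\]
exist, and $c_-c_+=0$.
\end{proposition}

\begin{proof}{Proposition \ref{pro:flux}}
We translate so that the neck is $[-2m,0]$, with $m=m_n\to\infty$. Since $\beta_n\le0$, we still have $\|e^{-2s}f_n\|_{L^2(-\infty,0)}\le\ep_n$, and \eqref{eq:poh} still holds. By Lemma \ref{le:decay}, for large $n$ the function $G_n=G(Y_n)$ satisfies
\begin{equation}\label{eq:Gbound}
|G_n(\theta)|+|G_n(-2m-\theta)|\les e^{3\theta}\qquad\mbox{for }-m\le\theta\le0 .
\end{equation}

\step{1}{The tails} In the limit, $|Y^+|\les e^s$ for $s\le0$. Put
\[
c_+=\xi_1^+(0)-\gamma_1\int_{-\infty}^0e^{-\theta}G(Y^+)\,d\theta .
\]
Then \eqref{eq:modes} with $f=0$ gives $\xi_1^+=c_+e^s+O(e^{3s})$. It also gives $\xi_k^+=O(e^{2s})$ for the other three modes, on integrating from $0$ for $k=3$ and from $-\infty$ for $k<0$. Hence
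\begin{equation}\label{eq:tail}
Y^+(s)=c_+e^s(1,1,1,1)+O(e^{2s}).
\end{equation}
In the same way, $\psi_--j\pi=c_-e^{-s}+O(e^{-2s})$ for $s\ge0$, where
\[
c_-=\xi_{-1}^-(0)+\gamma_{-1}\int_0^\infty e^{\theta}G(Y^-)\,d\theta .
\]

\step{2}{The middle of the neck} We omit the index $n$ on the modes. By \eqref{eq:modes},
\begin{align*}
e^m\xi_1(-m)&=\xi_1(0)-\gamma_1\int_{-m}^0e^{-\theta}(f_n+G_n)(\theta)\,d\theta,\\
e^m\xi_{-1}(-m)&=\xi_{-1}(-2m)+\gamma_{-1}\int_0^me^{\theta}(f_n+G_n)(\theta-2m)\,d\theta .
\end{align*}
By Cauchy--Schwarz, the terms with $f_n$ are $O(\ep_n)$ and $O(\ep_ne^{-m})$ respectively. By \eqref{eq:Gbound} and dominated convergence, the two right sides tend to $c_+$ and $c_-$. The corresponding formulas for $k=\pm3$ give
\[
|\xi_{\pm3}(-m)|\les(1+m)e^{-3m}+\ep_ne^{-2m}.
\]
Now \eqref{eq:Hmodes} yields
\[
e^{2m}\,\Ha_n(-m)\to-32\,c_-c_+ .
\]
By \eqref{eq:poh}, the left side is at most $2K\ep_n$ in absolute value. So $c_-c_+=0$.
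\end{proof}

\section{Energy method}\label{S:4}

\subsection{A lower bound for the dissipation}

\begin{proposition}[Dissipation bound]\label{pro:gap}
Given $K,\eta>0$, there is $\ep_*>0$ such that the following holds for every $C^4$ function $\psi$ with $\lim_{s\to-\infty}X(s)=0$ and $\|p\|_{H^1}\le K$.

{\rm(i)} If $\psi$ is defined on $(-\infty,0]$, and $\psi\ge\pi+\eta$ and $p\le|S|$ at $s=0$, then
\[
\|e^{-2s}\N(\psi)\|_{L^2}\ge\ep_* .
\]

{\rm(ii)} If $\psi$ is defined on $\RR$ and $\psi(s_0)\ge\pi+\eta$, then
\[
\|e^{-2s}\N(\psi)\|_{L^2}\ge\ep_*e^{-2s_0}.
\]
\end{proposition}

\begin{proof}{Proposition \ref{pro:gap}}
In (ii) we may take $s_0=0$ by translation. If either statement fails, there is an admissible sequence with $\psi_n(0)\ge\pi+\eta$, and with $p_n(0)\le|\sin\psi_n(0)|$ in the case $\ell_n=0$. We pass to subsequences freely.

\step{1}{The limits} We claim that every limit $\psi$ given by Lemma \ref{le:limit} is either the constant $\pi$ on $\RR$, or satisfies
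\begin{equation}\label{eq:slow}
|\psi(s)-\pi|\ge c\,e^{-|s|}\quad\mbox{on its domain, for some }c>0 .
\end{equation}
Let $x=\psi-\pi$. If the domain is $\RR$, then $|x'|\le|x|$ by Lemma \ref{le:max}, and the claim follows from Gronwall's inequality. If the domain is $(-\infty,s_*]$, then $x\ge\eta$ and $p\le|S|$ at $s_*$. Lemma \ref{le:max} gives $x'\le|x|$, and so $x(s)\ge\eta e^{s-s_*}$.

\step{2}{The crossing} Choose $\sigma_n<0$ with $\psi_n(\sigma_n)=\pi$. The limit at $\sigma_n$ violates \eqref{eq:slow}, so it is the constant $\pi$ on $\RR$. Fix $0<\delta<\min(\delta_0,\eta)$, and let $[\alpha_n,\beta_n]$ be the maximal interval containing $\sigma_n$ on which $|X_n-O_1|\le\delta$. Then $\beta_n-\alpha_n\to\infty$. Since $\psi_n(-\infty)=0$ and $\psi_n(0)\ge\pi+\eta$, we have $\alpha_n>-\infty$ and $\beta_n<0$. Therefore $|X_n-O_1|=\delta$ at both endpoints.

Consequently, neither the limit at $\alpha_n$ nor the limit at $\beta_n$ is the constant $\pi$. Both satisfy \eqref{eq:slow}, so $c_-\ne0$ and $c_+\ne0$. This contradicts Proposition \ref{pro:flux}.
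\end{proof}

\subsection{Finite time blowup}

\begin{proof}{Theorem \ref{th:ball}(i)}
By Lemma \ref{le:apriori} and Proposition \ref{pro:gap}(i) with $\eta=a-\pi$, we have $v(t)\ge\ep_*$ for all $t\in(0,T)$. Hence
\[
T\le\frac{E(u_0)}{4\pi^2\ep_*^2}.
\]
The case $b=0$, $a<-\pi$ follows from the symmetry $\psi\mapsto-\psi$.
\end{proof}

\begin{proof}{Theorem \ref{th:noboundary}}
By symmetry and scaling we may assume that $k\ge2$ and that $\psi_0=k\pi$ for $r\ge1$. Let $E_0>0$ be the energy of $\psi_0$ on $\RR^4$. By \eqref{eq:Esphere}, the datum $\psi_0(r/R)$ has energy at most $E_0$ on $\Sp^4$. We treat both cases together, with $R=1$ on $\RR^4$.

Put $\rho(t)=(R^4+E_0t)^{1/4}$. On $\Sp^4$ we consider only times with $\rho\le1/2$, so that the volume form is at least the Euclidean one on $\{r\le2\rho\}$. By Lemma \ref{le:apriori},
\[
\int_\rho^{2\rho}|\psi(t,r)-k\pi|^2\,r^3dr\le t\int_0^tv^2\le\frac{\rho^4}{4\pi^2}.
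\]
So $\psi(t,r)\ge3\pi/2$ for some $r\le2\rho$. Proposition \ref{pro:gap}(ii) with $\eta=\pi/2$ gives $\|e^{-2s}\N(\psi)\|_{L^2}\ge\ep_*/(4\rho^2)$. By Lemma \ref{le:apriori} again,
\[
v(t)\ge\frac{\ep_*}{32\,\rho(t)^2}.
\]
This holds for all $t\in(0,T)$ on $\RR^4$. On $\Sp^4$ it holds as long as $\rho(t)\le\rho_*$, for some $\rho_*=\rho_*(\nu,E_0)>0$. Integrating its square, we find for such $t$ that
\[
\frac{\ep_*^2}{1024\,E_0}\log\Big(1+\frac{E_0t}{R^4}\Big)\le\frac{E_0}{4\pi^2}.
\]
Thus $t\le C_0R^4$, with $C_0=C_0(\nu,E_0)$. This proves (i). It also proves (ii) once $R^4(1+2C_0E_0)\le\rho_*^4$.
\end{proof}

\section{Description of the singularity formation}\label{S:5}
In this section $\Omega=B$, $\nu=1$ and $T<\infty$. By \eqref{eq:L1}, the functions $S$, $p$ and $p'$ are bounded in $L^2$, uniformly in time. We shall use the following remark. Suppose that $\int L$ is small on an interval, and that $\psi$ is close to $j\pi$ at one of its points. Since $\int|Sp|$ is small, $\psi$ is then close to $j\pi$ on the whole interval, and $\|\psi-j\pi\|_{H^2}^2\les\int L$ there.

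\begin{proof}{Theorem \ref{th:one}}
\step{1}{The outer region} Let $D(t)=(\int_t^Tv^2)^{1/2}$. Then $D(t)\to0$, and $D(t)>0$ because the solution is not stationary. As $t\to T$, $\psi(t)$ converges in $L^2(e^{4s}ds)$ to some $\psi^*$, and
\begin{equation}\label{eq:L2}
\|e^{2s}(\psi(t)-\psi^*)\|_{L^2}\le D(t)\sqrt{T-t}.
\end{equation}
By lower semicontinuity $\int L(\psi^*)<\infty$, so $\psi^*-j\pi\in H^2$ for some $j\in\ZZ$. Define $\sigma=\sigma(t)\to-\infty$ by $e^{4\sigma}=D(t)(T-t)$. We claim that
\begin{equation}\label{eq:outer}
\|\psi(t)-\psi^*\|_{H^2(\sigma(t)-1,\,0)}\to0\qquad\mbox{as }t\to T .
\end{equation}
By \eqref{eq:L2} the $L^2$ norm is $O(D^{1/2})$, so by interpolation it suffices to treat second derivatives.

Fix $t$. Let $\chi$ be the translate by $\sigma$ of a fixed cutoff, with $\chi=0$ for $s\le\sigma-2$ and $\chi=1$ for $s\ge\sigma-1$. At times $t'\in(t,T)$, \eqref{eq:red}, \eqref{eq:lower} and interpolation give
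\[
\|\psi'''\|_{L^2(\sigma-2,\sigma-1)}\les1+e^{2\sigma}v,\qquad\|\psi_t\|_{L^2(\sigma-2,0)}\les e^{-2\sigma}v .
\]
Since $\psi_t=\psi_t'=0$ at $s=0$, using \eqref{eq:red} and \eqref{eq:lower} once more we get
\[
\Big|\frac d{dt'}\int\chi^2(\psi'')^2\Big|=2\Big|\int(\chi^2\psi'')''\,\psi_t\Big|\les v^2+e^{-2\sigma}v .
\]
The integral of the right side over $(t,T)$ is at most $D^2+D^{1/2}$. On the bounded interval $(\sigma-2,0)$, $\psi$ belongs to $L^2_{t'}H^4\cap H^1_{t'}L^2$, so it is continuous in $H^2$ up to $t'=T$. It follows that $\|\chi\psi''(t)\|_{L^2}\to\|(\psi^*)''\|_{L^2}$ as $t\to T$. As $\chi\psi''(t)$ converges weakly to $(\psi^*)''$, it converges strongly. This proves \eqref{eq:outer}.

By \eqref{eq:outer}, $\int_\sigma^0L(\psi(t))\to\int L(\psi^*)$. Since the energy is monotone, the limit
\[
e_\infty=\lim_{t\to T}\int_{-\infty}^{\sigma(t)}L(\psi(t))\,ds
\]
exists.

\step{2}{At most one bubble} We show that either $j=0$ and $e_\infty=0$, or $j=\pm1$ and $e_\infty=32$. Since $v^2$ is integrable, there are $t_n\to T$ with $(T-t_n)v(t_n)^2\to0$. The sequence $\psi_n=\psi(t_n,\sigma(t_n)+\cdot)$ is admissible, with $\ell_n\to\infty$ and $\ep_n=e^{2\sigma(t_n)}v(t_n)$. All its limits are described by Lemma \ref{le:class}. By \eqref{eq:outer}, the limit at $0$ is the constant $j\pi$. Let $\delta=\delta_0$, and pass to subsequences freely.

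If $|X_n|\le\delta$ on $(-\infty,0]$, then $j=0$. Lemma \ref{le:decay} and dominated convergence give $e_\infty=0$.

Otherwise let $s_n\le0$ be the first point where $|X_n|=\delta$. The limit at $s_n$ is not constant, and is small on $(-\infty,0]$. So it equals $\iota\Phi(\cdot-s_0)$ with $\iota=\pm1$, and in particular $s_n\to-\infty$. Choose $A>0$ such that this limit satisfies $|X-O_\iota|\le\delta/2$ on $[A,\infty)$. Put $\alpha_n=s_n+A$, and let $\beta_n\le0$ be maximal with $|X_n-O_\iota|\le\delta$ on $[\alpha_n,\beta_n]$. Then $\beta_n-\alpha_n\to\infty$.

If $\beta_n<0$, the limit at $\beta_n$ is not constant either. By Lemma \ref{le:class} we then have $c_-\ne0$ and $c_+\ne0$, contrary to Proposition \ref{pro:flux}. So $\beta_n=0$ and $j=\iota$. Lemma \ref{le:decay} on $(-\infty,s_n]$ and on $[\alpha_n,0]$, together with the local convergence near $s_n$ and near $0$, gives $e_\infty=\int_\RR L(\Phi)=32$.

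\step{3}{At least one bubble} Suppose that $j=0$ and $e_\infty=0$. By \eqref{eq:outer} and the remark above, $\psi(t)\to\psi^*$ in $H^2(-\infty,0)$. So there is $\beta<0$ such that $\|\psi(t)\|_{H^2(-\infty,\beta)}$ is as small as we wish for all $t$ near $T$. Let $\zeta=\psi_t$. Differentiating \eqref{eq:red} in time and computing the second variation of \eqref{eq:L1}, we obtain
\[
\frac12\frac d{dt}v^2\le-\int\big[(\zeta'')^2+10(\zeta')^2+9\zeta^2\big]+C\int(p^2+S^2)\big[(\zeta')^2+\zeta^2\big].
\]
On $(-\infty,\beta)$ the last integral is absorbed by the first. On $(\beta,0)$, interpolation bounds its contribution by $\int(\zeta'')^2+C(\beta)v^2$. Hence $v$ stays bounded as $t\to T$.

After decreasing $\beta$, \eqref{eq:red} and \eqref{eq:lower} show that the hypotheses of Lemma \ref{le:decay} hold on $(-\infty,\beta)$ for all $t$ near $T$. Thus $|p|+|S|\le Ce^s$ on $(-\infty,0]$, uniformly for such $t$. This means that $\nabla u$ is bounded, contrary to \eqref{eq:crit}.

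\step{4}{Convergence for all times} We now have $j=\iota$ and $e_\infty=32$, and we may assume $\iota=1$. By \eqref{eq:outer}, $(\psi,p)\to(\pi,0)$ at $s=\sigma(t)$. So when we integrate \eqref{eq:Bog} over $(-\infty,\sigma(t))$, the boundary term tends to $32$. Therefore
\[
\|q(t)\|_{H^1(-\infty,\sigma(t))}\to0\qquad\mbox{as }t\to T .
\]
Let $\log\la(t)<\sigma(t)$ be the first point where $\psi(t)=\pi/2$. Since $\psi'=\sin\psi+q$, Gronwall's inequality shows that for each fixed $A>0$
\[
\psi(t,\log\la+\cdot)-\Phi\to0\quad\mbox{in }H^2\big(-A,\ \min(A,\sigma-\log\la)\big).
\]
As $\Phi<\pi$ and $\psi(t,\sigma)\to\pi$, we must have $\sigma-\log\la\to\infty$. In particular $\la(t)=o\big((T-t)^{1/4}\big)$.

The window $|s-\log\la|<A$ carries in the limit the amount $\int_{-A}^AL(\Phi)$, which tends to $e_\infty$ as $A\to\infty$. By the remark above, $\psi$ is then small in $H^2$ to the left of the window, and $\psi-\pi$ is small in $H^2$ between the window and $\sigma$. Hence
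\[
\|\psi(t)-\Phi(\cdot-\log\la(t))\|_{H^2(-\infty,\sigma(t))}\to0 .
\]
Together with \eqref{eq:outer}, this is the claimed convergence, with $g^*=\psi^*-\pi$. The energy lost is $2\pi^2e_\infty=64\pi^2$.
\end{proof}

\appendix
\section{Optimality of the threshold}\label{S:A}

\begin{proof}{Theorem \ref{th:ball}(ii)}
We may assume $\ep<\pi/2$. The equilibrium $X=0$ of $\N=0$ is hyperbolic. Its unstable subspace is spanned by $(1,1,1,1)$ and $(1,3,9,27)$, so its local unstable manifold is a smooth graph over $(\psi,p)$. This manifold contains the orbit of $\Phi$ near $-\infty$, and $\Ha=0$ on it. Fix $s_0\ll-1$. For small $\kappa>0$, let $\psi$ be the solution on this manifold with
\[
\psi(s_0)=\Phi(s_0),\qquad p(s_0)=\sin\Phi(s_0)-\kappa .
\]
As $\kappa\to0$, $\psi\to\Phi$ in $C^3_{\rm loc}$. The expansion \eqref{eq:tail} holds uniformly in $\kappa$, and its coefficient converges to the positive coefficient of $\Phi$. Fix $s_1>s_0$ with $\Phi(s_1)>\pi-\ep$. For small $\kappa$ we then have $p>0$ on $(-\infty,s_1]$ and $\pi-\ep<\psi(s_1)<\pi$.

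Since $h(-\infty)=0>h(s_0)$, there is $s_2\le s_0$ where $h<0$ and $y<0$. While $p>0$ and $h<0$, \eqref{eq:Hfac} gives $2py'\le(y+2SZ)y$, so $y$ stays negative. Therefore, for $s\ge s_2$ and as long as $p>0$,
\[
y<0,\qquad S^2\ge p^2+|h(s_2)| .
\]
In this range $\psi$ stays in a compact subset of $(0,\pi)$ and $p\le1$. The solution cannot cease to exist there, because $\N$ is linear in $p'$ with bounded coefficients. For $s\ge s_1$ we have $\psi>\pi/2$, so $p'=y+SZ$ is bounded above by a negative constant. Hence $p$ vanishes at some first point $s_3$, and $\pi-\ep<\psi(s_3)<\pi$.

We translate $s_3$ to $0$. The corresponding map is a stationary solution in $B\setminus\{0\}$ with $b=0$ and $a=\psi(s_3)$, and it satisfies $|\nabla^iu|\les r^{1-i}$ for $1\le i\le3$. So the equation holds across the origin in the sense of distributions, in the form $\Delta^2u=F$ with $|F|\les r^{-2}$. Then $u\in W^{4,m}$ for every $m<2$. Since $\nabla u$ is bounded, the usual elliptic bootstrap shows that $u$ is smooth.
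\end{proof}

\end{document}
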